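\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lone}{\mathcal{L}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Op}{\mathbb{O}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\Ka}{\mathbf{K}^{\mathrm{alg}}}
\newcommand{\Kt}{\mathbf{K}^{\mathrm{top}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KP}{\operatorname{KP}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
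\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}
\newtheorem{notat}[theor]{Notation}

\begin{document}

\title[Ideal-related $K$-theory for groupoid algebras]{Ideal-related $K$-theory for Steinberg algebras and groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a complex algebra a diagram of algebraic $K$-theory spectra indexed by its ideals. For the Steinberg algebras of a large class of strongly effective amenable groupoids, we prove that this diagram determines the groupoid $C^*$-algebra up to ideal-related $\KK$-equivalence. The class contains the groupoids of strongly aperiodic higher-rank graphs and of free actions of amenable groups on the Cantor set. As a consequence, Morita equivalence (respectively, ring isomorphism) of Steinberg algebras in this class implies strong Morita equivalence (respectively, isomorphism) of the $C^*$-algebras whenever these are purely infinite, with no restriction on the lattice of ideals. The same holds for minimal principal groupoids in the class whose $C^*$-algebras are $\JS$-stable. In particular, the Kumjian--Pask algebra of a strongly aperiodic higher-rank graph with finitely many vertices and no sources determines its $C^*$-algebra among such graphs, and the algebraic crossed product of a free minimal Cantor action of an elementary amenable group determines the $C^*$-crossed product among such actions.
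\end{abstract}

\maketitle

\section{Introduction}

An ample groupoid $G$ has a Steinberg algebra $A_\C(G)$, which is a dense subalgebra of the reduced groupoid $C^*$-algebra $C^*(G)$ \cite{St10,CFST}. This construction includes Leavitt path algebras, the Kumjian--Pask algebras of higher-rank graphs, and algebraic crossed products of Cantor systems. The \emph{Morita equivalence problem for groupoid algebras} asks whether Morita equivalence of $A_\C(G)$ and $A_\C(H)$ forces $C^*(G)$ and $C^*(H)$ to be strongly Morita equivalent. The \emph{isomorphism problem for groupoid algebras} asks whether a ring isomorphism $A_\C(G)\cong A_\C(H)$ forces $C^*(G)\cong C^*(H)$. A ring isomorphism need not respect the involution or the norm, so it cannot simply be extended to the completions.

For groupoids of directed graphs, Abrams and Tomforde conjectured that both answers are positive \cite{AT}. Ruiz and Tomforde \cite{RT} introduced the method on which this paper is built. The algebraic $K$-groups of all the ideals of a Leavitt path algebra form a ring invariant. The comparison map to topological $K$-theory is bijective in degree zero, and in degree one it is onto a free group and has divisible kernel. So ideal-related topological $K$-theory is also a ring invariant, and one can apply classification theorems for $C^*$-algebras. Eilers, Restorff, Ruiz, and S{\o}rensen later proved the conjectures for graphs with finitely many vertices \cite{ERRS}. For further developments see \cite{AHL} and the survey \cite{CH}.

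Much less is known beyond directed graphs. The reconstruction theorems of \cite{St19} assume that the isomorphism preserves the diagonal, and we know of no previous answer to either problem for higher-rank graphs or for actions of $\Z^2$. Two things go wrong with the method of \cite{RT}. First, algebraic $K$-theory misses part of topological $K$-theory. Already $K_0(\C[\Z^2])=\Z$, while $K_0(C^*(\Z^2))=\Z^2$. Second, the ideal-related $K$-groups do not classify purely infinite $C^*$-algebras in general, even when there are only finitely many ideals \cite{MN}.

In this article we remove both obstacles. Rather than dividing algebraic $K$-theory by a divisible subgroup, we take coefficients in the compact operators. This kills the divisible contribution of $\C^\times$ and supplies the missing classes. Rather than keeping the groups of the ideals, we keep their spectra, as functors of an auxiliary $C^*$-algebra. We prove that the resulting invariant determines $C^*(G)$ up to ideal-related $\KK$-equivalence when $G$ is strongly effective and \emph{admissible}. Admissibility means, essentially, that $G$ is amenable and has a cocycle with AF kernel into a group with the Haagerup property. This covers every higher-rank graph considered below and every action of a countable amenable group on the Cantor set.

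For strongly effective admissible groupoids we then answer both problems positively in two settings. The first is that of purely infinite $C^*$-algebras with arbitrary ideal lattices. The second is that of minimal principal groupoids with $\JS$-stable $C^*$-algebras. The coefficient field may be any field of characteristic zero, and the two groupoids may come from graphs of different ranks or from different groups. Some hypothesis is necessary, as Remark~\ref{r:counter} shows. We do not settle the problems for all amenable groupoids, and our conclusions in the absence of pure infiniteness or $\JS$-stability hold only after tensoring with $\Oi$ or $\JS$.

Several ideas besides that of \cite{RT} are borrowed. Corti\~nas and Thom \cite{CTh} showed that coefficients in an operator ideal give a discrete algebra a topological $K$-theory (see also \cite{Bl}). The comparison theorem for crossed products by groups with the Haagerup property is due to Corti\~nas and Tartaglia \cite{CTa}. The use of the universal property of $\KK$-theory on algebraic $K$-theory spectra appears in \cite{BLP}, and the induction over a finite space follows Meyer and Nest \cite{MN}. What is new here is the passage from a ring isomorphism to an ideal-related $\KK$-equivalence, the control of traces, and the resulting isomorphism theorems.

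Section~\ref{s:prelim} fixes notation and states the results we quote. In Section~\ref{s:ideal} we define the invariant, and show in Theorem~\ref{t:lift} that an equivalence of its topological version lifts to an invertible class in ideal-related $E$-theory. In Section~\ref{s:morita} we compare the algebraic and topological versions in Theorem~\ref{t:compare}, and treat the Morita equivalence problem in Theorem~\ref{t:morita}. In Section~\ref{s:iso} we treat the isomorphism problem in Theorem~\ref{t:iso}. In Section~\ref{s:minimal} we bring in traces and prove Theorem~\ref{t:principal} on minimal principal groupoids.

\section{Notation and Preliminaries}\label{s:prelim}

All groupoids are second countable, Hausdorff, and ample, so the compact open bisections form a basis for the topology. For a field $\F$, the \emph{Steinberg algebra} $A_\F(G)$ is the convolution algebra of compactly supported locally constant functions $G\to\F$. It is spanned by the characteristic functions $1_W$ of compact open bisections. The idempotents $1_V$, for compact open $V\subseteq G^0$, are local units.

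\begin{notat}
We write $\K$ for the compact operators on $\ell^2(\N)$, $\Lone$ for the trace-class operators, and $\JS$ for the Jiang--Su algebra. The symbol $\odot$ denotes the algebraic tensor product over $\C$, and $\otimes$ between $C^*$-algebras is the minimal tensor product. Algebraic and reduced crossed products are written $\rtimes$ and $\rtimes_r$. For a $C^*$-algebra $A$, the groups $K_*(A)$ are the topological $K$-groups. An algebra is \emph{locally finite} if each finite subset generates a finite-dimensional subalgebra.
\end{notat}

\begin{defin}
A groupoid $G$ is \emph{principal} if its isotropy is $G^0$, and \emph{effective} if the interior of its isotropy is $G^0$. It is \emph{strongly effective} if its restriction to every closed invariant subset of $G^0$ is effective. It is \emph{minimal} if every orbit is dense.

We call $G$ \emph{admissible} if it is amenable and there is a continuous cocycle $c:G\to\Gamma$, with $\Gamma$ a countable group with the Haagerup property, such that $A_\C(\ker c)$ is locally finite. The last condition holds when $\ker c$ is an AF groupoid.
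\end{defin}

\begin{remar}\label{r:examples}
Amenable groups and free groups have the Haagerup property. If a countable group with this property acts amenably on a second countable, totally disconnected, locally compact Hausdorff space, then the transformation groupoid is admissible, since the kernel of the obvious cocycle is the unit space.

By a \emph{higher-rank graph} we mean a countable row-finite $k$-graph $\Lambda$ with no sources, for some $k\geq1$. Its path groupoid $G_\Lambda$ is amenable and has a cocycle into $\Z^k$ with AF kernel, so it is admissible. Moreover $C^*(G_\Lambda)=C^*(\Lambda)$, and $A_\F(G_\Lambda)$ is the Kumjian--Pask algebra $\KP_\F(\Lambda)$ \cite{KP,ACHR,CFST,CEHS}. One calls $\Lambda$ \emph{strongly aperiodic} if $G_\Lambda$ is strongly effective. For $k=1$ this is Condition~(K).

Admissibility passes to restrictions to open invariant sets. It also passes to the product of $G$ with the full equivalence relation $\mathcal R$ on $\N$, as do strong effectiveness, principality, and minimality.
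\end{remar}

\begin{theor}\label{t:groupoids}
Let $G$ be an amenable groupoid.
\begin{itemize}
\item[(1)] $C^*(G)$ is nuclear and satisfies the universal coefficient theorem (UCT) \cite{Tu}.
\item[(2)] If $G$ is strongly effective, then $W\mapsto A_\C(G|_W)$ and $W\mapsto C^*(G|_W)$ are lattice isomorphisms from the open invariant subsets of $G^0$ onto the ideals of $A_\C(G)$ and the closed ideals of $C^*(G)$, respectively \cite{CEHS,Si}.
\end{itemize}
\end{theor}

Let $X$ be a second countable sober space, with lattice of open sets $\Op(X)$. A \emph{$C^*$-algebra over $X$} is a separable $C^*$-algebra $A$ with a continuous map $\Prim A\to X$. Each $U\in\Op(X)$ determines an ideal $A(U)$. We say $A$ is \emph{tight} if the map is a homeomorphism. Dadarlat and Meyer defined a triangulated category $E(X)$ of $C^*$-algebras over $X$. A morphism $\alpha\in E(X;A,B)$ restricts to classes $\alpha_U\in E(A(U),B(U))$.

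\begin{theor}\cite{DM}\label{t:DM}
\begin{itemize}
\item[(1)] Every half-exact, stable, homotopy invariant functor from $C^*$-algebras over $X$ to an additive category factors uniquely through $E(X)$.
\item[(2)] Let $(U_n)$ be a basis of $X$, and let $X_n$ be the finite $T_0$-quotient of $X$ whose topology is generated by $U_1,\dots,U_n$. Then the map $E(X;A,B)\to\varprojlim E(X_n;A,B)$ is surjective.
\item[(3)] A class $\alpha\in E(X;A,B)$ is invertible if every $\alpha_U$ is invertible.
\end{itemize}
\end{theor}

In part (1) below, $A$ is identified with $A\otimes\Oi\otimes\K$ in $E(X)$ by the map $a\mapsto a\otimes1\otimes e_{11}$.

\begin{theor}\label{t:classification}
\begin{itemize}
\item[(1)] If $A$ and $B$ are nuclear and tight over $X$, then $E(X;A,B)\cong\KK(X;A,B)$ naturally \cite{Ga1}. Every invertible class is induced by an isomorphism $A\otimes\Oi\otimes\K\to B\otimes\Oi\otimes\K$ over $X$ \cite{Ki,Ga2}.
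\item[(2)] For unital, simple, separable, nuclear, $\JS$-stable $C^*$-algebras satisfying the UCT, consider the invariant consisting of $K_0$, $K_1$, the class of the unit, the tracial state space, and the pairing of traces with $K_0$. Every isomorphism of invariants is induced by an isomorphism of $C^*$-algebras. (See \cite{CGSTW} for a proof and the history of this theorem.)
\end{itemize}
\end{theor}

We write $\KH(R)$ for Weibel's homotopy $K$-theory spectrum of a not necessarily unital ring $R$.

\begin{theor}\label{t:KH}
\begin{itemize}
\item[(1)] $\KH$ sends extensions of rings to fibre sequences and commutes with filtered colimits. It sends corner inclusions into rings of finitely supported matrices to equivalences \cite{We}.
\item[(2)] For a $C^*$-algebra $A$, the algebraic $K$-theory spectrum of $A\otimes\K$ is equivalent to $\KH(A\otimes\K)$, and $\KH_*(A\otimes\K)\cong K_*(A)$ naturally. In degree zero this isomorphism is the obvious one on idempotents \cite{Hi,SW,Ro}.
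\item[(3)] The map $\KH(\Lone)\to\KH(\K)$ is an equivalence. For every complex algebra $\cA$, the map $K_0(\cA\odot\Lone)\to\KH_0(\cA\odot\Lone)$ is an isomorphism \cite[\S\S6--7]{CTh}.
\end{itemize}
\end{theor}

If a group $\Gamma$ acts on a ring $J$, there is an assembly map
\[
\mu_J:\mathbf H(J)\longrightarrow\KH(J\rtimes\Gamma)
\]
for the family of finite subgroups, and it is natural in $J$. Its domain is a homotopy colimit of the spectra $\KH(J\rtimes\Phi)$, with $\Phi\leq\Gamma$ finite. Hence an equivariant homomorphism $J\to J'$ induces an equivalence $\mathbf H(J)\to\mathbf H(J')$ if it induces an equivalence $\KH(J\rtimes\Phi)\to\KH(J'\rtimes\Phi)$ for every finite $\Phi$.

\begin{theor}\cite{CTa}\label{t:CTa}
Let $\Gamma$ be a countable group with the Haagerup property, acting on a separable $C^*$-algebra $D$ and on a ring $I$ with local units, and acting trivially on $\K$.
\begin{itemize}
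\item[(1)] The map $\mu_J$ is an equivalence for $J=I\otimes_\Z(D\otimes\K)$.
\item[(2)] The inclusion $(D\otimes\K)\rtimes\Gamma\to(D\rtimes_r\Gamma)\otimes\K$ induces an equivalence on $\KH$.
\end{itemize}
\end{theor}

\begin{remar}
In \cite{CTa} both statements are proved for algebraic $K$-theory, with $I$ any ring satisfying excision. Rings with local units satisfy excision. Applying the first statement to the polynomial rings over $I$ and taking the geometric realization gives (1). For finite $\Phi$, the ring $(D\otimes\K)\rtimes\Phi$ is a stable $C^*$-algebra. So the two versions of (1), with $I=\Z$, show that algebraic $K$-theory and $\KH$ agree on $(D\otimes\K)\rtimes\Gamma$. This and Theorem~\ref{t:KH}(2) give (2).
\end{remar}

\section{Ideal-related $K$-theory spectra}\label{s:ideal}

In this section we define algebraic and topological invariants with values in the same category. We then show that the topological invariant is fine enough to produce classes in $E(X)$.

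\begin{defin}
Let $\cM$ be the $\infty$-category of those functors from separable $C^*$-algebras to spectra that
\begin{itemize}
\item[(i)] send the maps $D\to C([0,1],D)$ and $D\to D\otimes\K$ to equivalences, and
\item[(ii)] send semisplit extensions to fibre sequences.
\end{itemize}
It is stable, and its limits and colimits are computed pointwise. We write $[M,N]$ for homotopy classes of maps in $\cM$ or in a category of diagrams in $\cM$.

For a complex algebra $\cA$ and a separable $C^*$-algebra $A$, define
\[
\Ka(\cA)(D):=\KH\big(\cA\odot(D\otimes\K)\big),\qquad
\Kt(A)(D):=\KH\big((A\otimes_{\max}D)\otimes\K\big).
\]
A homomorphism $\cA\to A$ induces a natural \emph{comparison map}
\[
\gamma:\Ka(\cA)\to\Kt(A).
\]
\end{defin}

\begin{lemma}\label{l:inM}
The functors $\Ka(\cA)$ and $\Kt(A)$ belong to $\cM$. As a functor of $A$, $\Kt$ is homotopy invariant and stable, sends extensions to fibre sequences, and preserves countable direct sums.
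\end{lemma}

\begin{proof}
By Theorem~\ref{t:KH}(2), the homotopy groups of $\Kt(A)(D)$ are the groups $K_*(A\otimes_{\max}D)$. Since $\otimes_{\max}$ is exact and $\KH$ satisfies excision, all the claims about $\Kt$ follow.

The functor $D\mapsto\cA\odot(D\otimes\K)$ is exact, so $\Ka(\cA)$ sends extensions to fibre sequences. After identifying $\K\otimes\K$ with $\K$, the map $D\otimes\K\to D\otimes\K\otimes\K$ induced by the corner inclusion is conjugation by an isometry in the multiplier algebra. A matrix invariant functor sends such a map to the identity \cite[Proposition~2.2.6]{Co}. Thus each functor $D\mapsto\pi_n\Ka(\cA)(D)$ is split exact and stable. By Higson's theorem \cite[Theorem~3.2.2]{Hi} it is homotopy invariant.
\end{proof}

\begin{defin}
The \emph{ideal-related algebraic $K$-theory} of a complex algebra $\cA$ is the diagram $I\mapsto\Ka(I)$ in $\cM$, indexed by the lattice of ideals of $\cA$. The \emph{ideal-related topological $K$-theory} of a $C^*$-algebra $A$ over $X$ is the diagram
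\[
\Kt_X(A)\in\Fun(\Op(X),\cM),\qquad U\mapsto\Kt(A(U)).
\]
Evaluating at $D=\C$ and taking homotopy groups, a map $\theta:\Kt_X(A)\to\Kt_X(B)$ gives homomorphisms $\theta_U:K_*(A(U))\to K_*(B(U))$ compatible with inclusions of open sets.
\end{defin}

By Lemma~\ref{l:inM} and Theorem~\ref{t:DM}(1), $\Kt_X$ induces a functor from $E(X)$ to the homotopy category of $\Fun(\Op(X),\cM)$. We denote its action on morphisms by
\[
\kappa:E(X;A,B)\to[\Kt_X(A),\Kt_X(B)].
\]
This functor is triangulated, because $\Kt_X$ sends the extensions defining suspensions and mapping cones to fibre sequences. By the uniqueness in Theorem~\ref{t:DM}(1), $\kappa$ commutes with evaluation at an open set and with passage to a coarser topology, and $\kappa(\alpha)_U=K_*(\alpha_U)$. We use the same letter for the map $E(A,B)\to[\Kt(A),\Kt(B)]$.

\begin{lemma}\label{l:point}
If $A$ satisfies the UCT, then $\kappa:E(A,B)\to[\Kt(A),\Kt(B)]$ is bijective for every separable $B$.
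\end{lemma}

\begin{proof}
There is a stable $\infty$-category $\mathrm{KK}$ whose homotopy category is Kasparov's, and $\cM$ is equivalent to the category of exact functors from $\mathrm{KK}$ to spectra \cite{BEL}. Let $P\in\cM$ be the functor corepresented by $\C$. The Yoneda lemma gives $[P,M]=\pi_0M(\C)$ for $M\in\cM$. So the class of a rank-one projection defines a map $P\to\Kt(\C)$. On $\pi_0$ this map is a natural endomorphism of $K_0$ that fixes the generator of $K_0(\C)$, so it is the identity. Both functors are exact, so $P\to\Kt(\C)$ is an equivalence.

It follows that $[\Kt(\C),\Kt(B)]=K_0(B)$, and that $\kappa$ is the usual isomorphism $E(\C,B)\cong K_0(B)$ when $A=\C$. Since the functor is triangulated and preserves countable sums, the algebras $A$ for which $\kappa$ is bijective for all $B$ form a localizing subcategory of $E$. A localizing subcategory that contains $\C$ contains every algebra satisfying the UCT.
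\end{proof}

\begin{propo}\label{p:finite}
Let $Y$ be a finite $T_0$-space and let $A$ and $B$ be $C^*$-algebras over $Y$. Suppose that $A$ is nuclear and that every $A(U)$ satisfies the UCT. Then $\kappa:E(Y;A,B)\to[\Kt_Y(A),\Kt_Y(B)]$ is bijective.
\end{propo}

\begin{proof}
For $y\in Y$ let $U_y$ be the smallest open set containing $y$. For a separable $C^*$-algebra $D$, let $i_yD$ be the algebra over $Y$ with $(i_yD)(U)=D$ if $y\in U$, and $(i_yD)(U)=0$ otherwise.

Choose open sets $\emptyset=V_0\subset\dots\subset V_m=Y$ with $V_j\setminus V_{j-1}=\{y_j\}$. We obtain extensions over $Y$
\[
0\to A(V_{j-1})\to A(V_j)\to i_{y_j}D_j\to0 .
\]
Each $D_j$ satisfies the UCT, since the other two terms are nuclear and satisfy it. By the Five Lemma it suffices to treat $A=i_yD$, with $D$ satisfying the UCT and $B$ arbitrary.

A homomorphism $i_yD\to B$ over $Y$ is the same as a homomorphism $D\to B(U_y)$. The two functors in this adjunction preserve extensions, homotopies, and stabilization, so the adjunction descends to $E$-theory. Thus evaluation at $U_y$ is a bijection
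\[
E(Y;i_yD,B)\to E(D,B(U_y)).
\]
The diagram $\Kt_Y(i_yD)$ has value $\Kt(D)$ at the open sets containing $U_y$ and is zero elsewhere. It is therefore the left Kan extension of $\Kt(D)$ from the object $U_y$ of $\Op(Y)$. Thus evaluation at $U_y$ is also a bijection
\[
[\Kt_Y(i_yD),\Kt_Y(B)]\to[\Kt(D),\Kt(B(U_y))].
\]
Since $\kappa$ commutes with evaluation, Lemma~\ref{l:point} completes the proof.
\end{proof}

\begin{theor}\label{t:lift}
Let $A$ and $B$ be nuclear $C^*$-algebras over $X$ such that all $A(U)$ and $B(U)$ satisfy the UCT. If $\theta:\Kt_X(A)\to\Kt_X(B)$ is an equivalence, then there is an invertible $\alpha\in E(X;A,B)$ with $K_*(\alpha_U)=\theta_U$ for all $U\in\Op(X)$.
\end{theor}

\begin{proof}
Take $X_n$ as in Theorem~\ref{t:DM}(2), and regard $\Op(X_n)$ as a sublattice of $\Op(X)$. By Proposition~\ref{p:finite} there is a unique $\alpha_n\in E(X_n;A,B)$ such that $\kappa(\alpha_n)$ is the restriction of $\theta$ to $\Op(X_n)$. By uniqueness, $\alpha_{n+1}$ maps to $\alpha_n$. Theorem~\ref{t:DM}(2) gives $\alpha\in E(X;A,B)$ mapping to every $\alpha_n$.

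We have $K_*(\alpha_U)=\theta_U$ when $U$ belongs to some $\Op(X_n)$. Every open set is an increasing union of such sets, so the equality holds for all $U$ by continuity of $K$-theory. Thus each $K_*(\alpha_U)$ is bijective. By the UCT each $\alpha_U$ is invertible, and Theorem~\ref{t:DM}(3) shows that $\alpha$ is invertible.
\end{proof}

\section{The Morita Equivalence Problem for groupoid algebras}\label{s:morita}

In this section we prove that the comparison map is an equivalence for admissible groupoids. Together with Theorem~\ref{t:lift}, this turns a Morita equivalence of rings into an ideal-related $\KK$-equivalence.

\begin{lemma}\label{l:AF}
If $R$ is a locally finite dense $*$-subalgebra of a separable $C^*$-algebra $\overline R$, then $\gamma:\Ka(R)\to\Kt(\overline R)$ is an equivalence.
\end{lemma}

\begin{proof}
The algebra $R$ is the directed union of its finite-dimensional $*$-sub\-al\-ge\-bras $F$. For each of these $F\odot(D\otimes\K)=(F\otimes_{\max}D)\otimes\K$, so $\gamma$ is an equivalence for $F$. Pass to the limit, using continuity of $\KH$ on the left and of topological $K$-theory on the right.
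\end{proof}

Let $G$ be admissible, with cocycle $c:G\to\Gamma$. Put $\cA=A_\C(G)$, and let $\cA_\zeta$ consist of the functions supported in $c^{-1}(\zeta)$. Let $M_\Gamma$ be the algebra of finitely supported $\Gamma\times\Gamma$ matrices, with matrix units $e_{\xi,\eta}$. Define
\[
R:=\bigoplus_{\xi,\eta\in\Gamma}\cA_{\xi^{-1}\eta}\odot e_{\xi,\eta}\ \subseteq\ \cA\odot M_\Gamma .
\]
This is the Steinberg algebra of the skew product groupoid $G\times_c\Gamma$. In particular $R=R_\Z\otimes_\Z\C$, where $R_\Z$ is the subring of integer-valued functions, and $R_\Z$ has local units. The group $\Gamma$ acts on $R$ and $R_\Z$ by conjugation with the left regular representation $\lambda$. Put $\overline R:=C^*(G\times_c\Gamma)$.

\begin{lemma}\label{l:skew}
The algebra $R$ is locally finite. There is an isomorphism $R\rtimes\Gamma\cong\cA\odot M_\Gamma$ that extends to an isomorphism $\overline R\rtimes_r\Gamma\cong C^*(G)\otimes\K(\ell^2\Gamma)$.
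\end{lemma}

\begin{proof}
A finite subset of $R$ lies in a finite block matrix algebra $P=\bigoplus_{i,j}P_{ij}$. Each diagonal block is a copy of $A_\C(\ker c)$, and the diagonal blocks contain local units for $P$. We show by induction on the number of indices that any block matrix algebra with locally finite diagonal blocks containing local units is locally finite.

Fix $i$, and let $J$ be the ideal spanned by the products $ab$ with $a\in P_{ji}$ and $b\in P_{il}$, for arbitrary $j$ and $l$. Given finitely many such products $a_sb_s$, the elements $b_sa_t$ lie in $P_{ii}$ and generate a finite-dimensional algebra $F$. The algebra generated by the $a_sb_s$ lies in the span of the $a_sb_s$ and the spaces $a_sFb_t$. So $J$ is locally finite. The ideal $J$ contains the $i$th row and column, so $P/J$ is locally finite by induction. An extension of locally finite algebras is locally finite, and hence so is $P$.

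Define $R\rtimes\Gamma\to\cA\odot M_\Gamma$ by $x\,\sigma\mapsto x(1\otimes\lambda_\sigma)$. For $a\in\cA_\zeta$, this homomorphism sends $(a\otimes e_{\xi,\xi\zeta})\sigma$ to $a\otimes e_{\xi,\sigma^{-1}\xi\zeta}$, so it is bijective. It is induced by an isomorphism of $(G\times_c\Gamma)\rtimes\Gamma$ with the product of $G$ and the full equivalence relation on $\Gamma$. The reduced $C^*$-algebras of these two groupoids are $\overline R\rtimes_r\Gamma$ and $C^*(G)\otimes\K(\ell^2\Gamma)$.
\end{proof}

\begin{theor}\label{t:compare}
If $G$ is admissible, then $\gamma:\Ka(A_\C(G))\to\Kt(C^*(G))$ is an equivalence.
\end{theor}

\begin{proof}
Fix a separable $C^*$-algebra $D$ with the trivial action of $\Gamma$, and put
\[
J:=R\odot(D\otimes\K)=R_\Z\otimes_\Z(D\otimes\K),\qquad J':=\overline R\otimes D\otimes\K .
\]
Since $C^*(G)$ is nuclear, Lemma~\ref{l:skew} and matrix invariance identify $\gamma$ at $D$ with the composition
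\[
\KH(J\rtimes\Gamma)\longrightarrow\KH(J'\rtimes\Gamma)\longrightarrow
\KH\big(((\overline R\otimes D)\rtimes_r\Gamma)\otimes\K\big).
\]
The second map is an equivalence by Theorem~\ref{t:CTa}(2).

By Theorem~\ref{t:CTa}(1), both $\mu_J$ and $\mu_{J'}$ are equivalences. For the first map it therefore suffices to consider $\KH(J\rtimes\Phi)\to\KH(J'\rtimes\Phi)$ for a finite subgroup $\Phi$. This is the comparison map at $D$ for the dense $*$-subalgebra $R\rtimes\Phi$ of $\overline R\rtimes\Phi$. Every finite subset of $R$ lies in a $\Phi$-invariant finite-dimensional subalgebra, so $R\rtimes\Phi$ is locally finite. Now apply Lemma~\ref{l:AF}.
\end{proof}

The invariant $\Ka$ depends on the complex linear structure. The next lemma shows that this costs nothing.

\begin{lemma}\label{l:linear}
Let $G$ and $H$ be effective groupoids and let $\F$ be a field of characteristic zero. If $A_\F(G)\cong A_\F(H)$ as rings, then $A_\C(G)\cong A_\C(H)$ as complex algebras.
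\end{lemma}

\begin{proof}
The centroid of $A_\F(G)$ is the ring of additive maps $z$ with $z(ab)=z(a)b=az(b)$. For such a map and a compact open $V\subseteq G^0$, the function $z(1_V)$ commutes with $1_{V'}$ for every compact open $V'\subseteq G^0$. Its support is thus an open subset of the isotropy, and so lies in $G^0$. It follows that the centroid is the ring of locally constant invariant functions $G^0\to\F$, acting by multiplication.

Let $\phi:A_\F(G)\to A_\F(H)$ be a ring isomorphism. It induces an isomorphism of centroids, which we also call $\phi$. For $\lambda\in\F$, let $\iota(\lambda)$ be the function on $G^0$ that $\phi$ carries to the constant $\lambda$. Since $A_\F(G)=\F\otimes_{\mathbb Q}A_{\mathbb Q}(G)$, there is a ring endomorphism $\rho$ of $A_\F(G)$ with $\rho(\lambda a)=\iota(\lambda)a$ for $a\in A_{\mathbb Q}(G)$. Then $\phi\circ\rho$ is $\F$-linear. We claim that $\rho$ is bijective.

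For each $x\in G^0$, the map $\lambda\mapsto\iota(\lambda)(x)$ is a homomorphism of fields, so it is injective. Since $\rho(f)(g)=\iota(f(g))(r(g))$, the map $\rho$ is injective.

For surjectivity, let $\nu\in\F$ and let $V\subseteq G^0$ be compact open. The locally constant function $\phi(\nu)$ takes finitely many distinct values $\lambda_1,\dots,\lambda_m$ on the range of the support of $\phi(1_V)$. Hence $\prod_j(\phi(\nu)-\lambda_j)\,\phi(1_V)=0$, and so
\[
\prod_j\big(\nu-\iota(\lambda_j)\big)\,1_V=0 .
\]
The compact open sets $V_j:=\{x\in V:\iota(\lambda_j)(x)=\nu\}$ therefore cover $V$. They are disjoint because the $\lambda_j$ are distinct. Thus $\rho(\sum_j\lambda_j1_{V_j})=\nu1_V$. For a compact open bisection $W$ we have $\nu1_W=\nu1_{r(W)}\,\rho(1_W)$, so $\rho$ is surjective.

We now have an $\F$-linear isomorphism. The algebras $A_{\mathbb Q}(G)$ and $A_{\mathbb Q}(H)$ have countable dimension, so this isomorphism and its inverse are defined over a countable subfield of $\F$. Embed that subfield in $\C$ and extend scalars.
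\end{proof}

\begin{propo}\label{p:KKX}
Let $G$ and $H$ be admissible and strongly effective. Put $A=C^*(G)$ and $B=C^*(H)$, and let $\phi:A_\C(G)\to A_\C(H)$ be an isomorphism of complex algebras. Then $\phi$ induces a homeomorphism $X:=\Prim A\cong\Prim B$. There is an invertible $\alpha\in E(X;A,B)$ such that
\[
K_0(\alpha_U)[e]=[\phi(e)]
\]
for every $U\in\Op(X)$ and every idempotent $e\in A_\C(G)\cap A(U)$.
\end{propo}

\begin{proof}
By Theorem~\ref{t:groupoids}(2), $\phi$ induces an isomorphism between the lattices of closed ideals of $A$ and $B$, and hence a homeomorphism of primitive ideal spaces. Regard both algebras as tight over $X$. If $U\in\Op(X)$ corresponds to the open invariant set $W\subseteq G^0$, put $\cA(U):=A_\C(G|_W)=A_\C(G)\cap A(U)$. Define $\cB(U)\subseteq B(U)$ in the same way. Then $\phi(\cA(U))=\cB(U)$, and we have maps
\[
\Kt(A(U))\xleftarrow{\ \gamma\ }\Ka(\cA(U))\xrightarrow{\ \phi\ }\Ka(\cB(U))\xrightarrow{\ \gamma\ }\Kt(B(U)).
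\]
They are induced by homomorphisms that commute with the inclusions of ideals, so they are maps in $\Fun(\Op(X),\cM)$. The middle one is an equivalence. The outer ones are equivalences by Theorem~\ref{t:compare}, applied to the restrictions of $G$ and $H$.

The composition $\theta:=\gamma\phi\gamma^{-1}$ is an equivalence $\Kt_X(A)\to\Kt_X(B)$. Following the idempotent $e\otimes e_{11}$ through it gives $\theta_U[e]=[\phi(e)]$. By Theorem~\ref{t:groupoids}(1), we may apply Theorem~\ref{t:lift} to $\theta$.
\end{proof}

\begin{remar}\label{r:pi}
If $G$ is amenable and strongly effective, every closed ideal of $C^*(G)$ is generated by projections. If $C^*(G)$ is also purely infinite, then it is strongly purely infinite \cite{PR}, and so $C^*(G)\cong C^*(G)\otimes\Oi$ \cite{KR2,TW}.
\end{remar}

\begin{theor}\label{t:morita}
Let $G$ and $H$ be admissible and strongly effective, and let $\F$ be a field of characteristic zero. Suppose that the rings $A_\F(G)$ and $A_\F(H)$ are Morita equivalent. Then:
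\begin{itemize}
\item[(1)] $C^*(G)$ and $C^*(H)$ are $\KK$-equivalent over a homeomorphism of their primitive ideal spaces;
\item[(2)] $C^*(G)\otimes\Oi$ and $C^*(H)\otimes\Oi$ are strongly Morita equivalent;
\item[(3)] if $C^*(G)$ and $C^*(H)$ are purely infinite, they are strongly Morita equivalent.
\end{itemize}
\end{theor}

\begin{proof}
Both rings have countable sets of enough idempotents. So Morita equivalence gives a ring isomorphism $M_\infty(A_\F(G))\cong M_\infty(A_\F(H))$ \cite[Proposition~9.10]{AT}. These rings are the Steinberg algebras of $G\times\mathcal R$ and $H\times\mathcal R$, whose $C^*$-algebras are $C^*(G)\otimes\K$ and $C^*(H)\otimes\K$. Apply Lemma~\ref{l:linear} and Proposition~\ref{p:KKX} to these groupoids. Then (1) and (2) follow from Theorem~\ref{t:classification}(1), and (3) follows from Remark~\ref{r:pi}.
\end{proof}

\section{The Isomorphism Problem for groupoid algebras}\label{s:iso}

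To obtain an isomorphism rather than a stable isomorphism, we use the information about idempotents in Proposition~\ref{p:KKX}. The algebras need not be unital. We use the standard fact that an idempotent $e$ in a $C^*$-algebra $B$ is equivalent to the unique projection $q\in B$ with $qB=eB$, its \emph{range projection}.

\begin{lemma}\label{l:destab}
Let $A=C^*(G)$ and $B=C^*(H)$, let $\phi:A_\C(G)\to A_\C(H)$ be an algebra isomorphism, and let $\mathcal D$ be a unital $C^*$-algebra. Write $x'=x\otimes1\otimes e_{11}$. Suppose that $\Theta:A\otimes\mathcal D\otimes\K\to B\otimes\mathcal D\otimes\K$ is an isomorphism such that $\Theta(1_V')$ is equivalent to $\phi(1_V)'$ for every compact open $V\subseteq G^0$. Then $A\otimes\mathcal D\cong B\otimes\mathcal D$.
\end{lemma}

\begin{proof}
Write $G^0$ as a disjoint union of compact open sets $V_1,V_2,\dots$, some of which may be empty. Put $p_n=\sum_{j\leq n}1_{V_j}$. Let $r_n$ be the range projection of $\phi(p_n)$, and put $r_0=0$. The $r_n$ increase. The $\phi(p_n)$ are local units for the dense subalgebra $A_\C(H)$, so $(r_n)$ is an approximate unit for $B$. As right $B$-modules,
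\[
(r_n-r_{n-1})B\cong\phi(p_n)B/\phi(p_{n-1})B\cong\phi(1_{V_n})B,
\]
so $r_n-r_{n-1}$ is equivalent to $\phi(1_{V_n})$.

By hypothesis there are then partial isometries $v_n$ with $v_n^*v_n=\Theta(1_{V_n}')$ and $v_nv_n^*=(r_n-r_{n-1})'$. Put $w_n=v_1+\dots+v_n$. The maps $x\mapsto w_n\Theta(x\otimes e_{11})w_n^*$ are compatible $*$-isomorphisms from $p_nAp_n\otimes\mathcal D$ onto $r_nBr_n\otimes\mathcal D\otimes e_{11}$. Taking the closures of the unions proves the lemma.
\end{proof}

\begin{theor}\label{t:iso}
Let $G$ and $H$ be admissible and strongly effective, and let $\F$ be a field of characteristic zero. If $A_\F(G)\cong A_\F(H)$ (as rings), then
\[
C^*(G)\otimes\Oi\cong C^*(H)\otimes\Oi .
\]
If moreover $C^*(G)$ and $C^*(H)$ are purely infinite, then $C^*(G)\cong C^*(H)$ (as $*$-algebras).
\end{theor}

\begin{proof}
By Lemma~\ref{l:linear} there is an isomorphism $\phi:A_\C(G)\to A_\C(H)$ of complex algebras. Take $A$, $B$, $X$, and $\alpha$ as in Proposition~\ref{p:KKX}. By Theorem~\ref{t:classification}(1), $\alpha$ is induced by an isomorphism $\Theta:A\otimes\Oi\otimes\K\to B\otimes\Oi\otimes\K$ over $X$.

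Let $V\subseteq G^0$ be compact open and nonempty, and let $A(U)$ be the closed ideal generated by $1_V$. Then $\phi(1_V)$ generates $B(U)$, and so does its range projection $q$. Thus $\Theta(1_V')$ and $q'$ are full, properly infinite projections in $B(U)\otimes\Oi\otimes\K$. By Proposition~\ref{p:KKX} they have the same class in the $K_0$-group of this ideal. They are therefore equivalent \cite{Cu}. Lemma~\ref{l:destab} gives the first statement, and Remark~\ref{r:pi} gives the second.
\end{proof}

\begin{corol}\label{c:kgraphs}
Let $\Lambda$ and $\Sigma$ be higher-rank graphs, possibly of different ranks, and let $\F$ be a field of characteristic zero. Suppose that one of the following holds:
\begin{itemize}
\item $\Lambda$ and $\Sigma$ are strongly aperiodic, and their $C^*$-algebras are purely infinite.
\item $\Lambda$ and $\Sigma$ are strongly aperiodic and have finitely many vertices.
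\item $\Lambda$ and $\Sigma$ have finitely many vertices, and $\KP_\F(\Lambda)$ is simple.
\end{itemize}
If $\KP_\F(\Lambda)$ and $\KP_\F(\Sigma)$ are Morita equivalent (respectively, isomorphic as rings), then $C^*(\Lambda)$ and $C^*(\Sigma)$ are strongly Morita equivalent (respectively, isomorphic).
\end{corol}

\begin{proof}
The first case follows from Remark~\ref{r:examples} and Theorems~\ref{t:morita} and~\ref{t:iso}.

In the second case, $C^*(\Lambda)$ has a finite composition series. Each simple subquotient is strongly Morita equivalent to the $C^*$-algebra of a higher-rank graph with finitely many vertices and no sources. Such a graph contains a cycle, so its simple $C^*$-algebra is purely infinite \cite{ES}. Pure infiniteness passes to extensions \cite{KR1}. The same applies to $\Sigma$, and we are in the first case.

In the third case, $\KP_\F(\Sigma)$ is also simple, because simplicity is a Morita invariant. Both graphs are then cofinal and aperiodic \cite{ACHR}, hence strongly aperiodic, and we are in the second case.
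\end{proof}

\begin{remar}
Theorems~\ref{t:morita} and~\ref{t:iso} also settle both problems for amenable, minimal, topologically free actions of countable nonabelian free groups on the Cantor set, since the crossed products are purely infinite \cite{GGKN}. The theorems allow one of the two groupoids to come from such an action and the other from a higher-rank graph.
\end{remar}

\section{Algebras of minimal principal groupoids}\label{s:minimal}

Tensoring with $\Oi$ destroys traces. In this section we recover the traces from the ring, together with their pairing with $K_0$. The pairing needs an argument, because classes in $K_0(C^*(G))$ need not come from idempotents over $A_\C(G)$. We represent them instead by idempotents with trace-class coefficients.

Throughout, $\cA=A_\C(G)$ and $A=C^*(G)$. We write $\gamma_0:K_0(\cA\odot\Lone)\to K_0(A)$ for the map induced by the inclusion $\cA\odot\Lone\subseteq A\otimes\K$.

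\begin{lemma}\label{l:L1}
If $G$ is admissible, then $\gamma_0$ is surjective.
\end{lemma}

\begin{proof}
Take $R$ and $\Gamma$ as in Lemma~\ref{l:skew}. For a finite subgroup $\Phi$, the algebra $R\rtimes\Phi$ is a directed union of finite sums of matrix algebras. By parts (1) and (3) of Theorem~\ref{t:KH}, the map
\[
\KH((R\rtimes\Phi)\odot\Lone)\to\KH((R\rtimes\Phi)\odot\K)
\]
is an equivalence. Hence so is $\mathbf H(R\odot\Lone)\to\mathbf H(R\odot\K)$. The map $\mu_{R\odot\K}$ is an equivalence by Theorem~\ref{t:CTa}(1). By naturality of assembly,
\[
\KH_0((R\rtimes\Gamma)\odot\Lone)\to\KH_0((R\rtimes\Gamma)\odot\K)
\]
is surjective. By Lemma~\ref{l:skew} and matrix invariance, this is the map $\KH_0(\cA\odot\Lone)\to\KH_0(\cA\odot\K)$. Its domain is $K_0(\cA\odot\Lone)$ by Theorem~\ref{t:KH}(3), and its codomain is $K_0(A)$ by Theorem~\ref{t:compare}.
\end{proof}

Let $\widetilde T(A)$ be the cone of densely defined lower semicontinuous traces on $A$. Each such trace $\tau$ is bounded on every corner $1_VA1_V$. So it restricts to a linear functional on $\cA$, and it induces a homomorphism $\tau_*:K_0(A)\to\mathbb R$. Let $S(\cA)$ be the cone of linear functionals $t$ on $\cA$ that satisfy $t(ab)=t(ba)$ and are nonnegative on idempotents. This cone depends only on the complex algebra $\cA$.

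\begin{lemma}\label{l:traces}
If $G$ is principal, then restriction is a bijection $\widetilde T(A)\to S(\cA)$. For $\tau\in\widetilde T(A)$ and $y\in K_0(\cA\odot\Lone)$,
\[
\tau_*(\gamma_0(y))=(\tau|_\cA\otimes\Tr)_*(y).
\]
\end{lemma}

\begin{proof}
Idempotents in $A$ are equivalent to projections, so restriction takes values in $S(\cA)$. It is injective because $\cA$ is dense and the $1_V$ form an approximate unit.

Let $t\in S(\cA)$. The function $V\mapsto t(1_V)$ extends to a Radon measure $m$ on $G^0$. This measure is invariant, since $t(1_{r(W)})=t(1_{s(W)})$ for each compact open bisection $W$. Composing $m$ with the conditional expectation onto $C_0(G^0)$ gives $\tau\in\widetilde T(A)$, which agrees with $t$ on functions supported in $G^0$.

Since $G$ is principal, a compact open bisection disjoint from $G^0$ is a finite disjoint union of compact open bisections $W$ with $r(W)\cap s(W)=\emptyset$. For each of these,
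\[
t(1_W)=t(1_{r(W)}1_W)=t(1_W1_{r(W)})=0=\tau(1_W).
\]
Hence $t=\tau|_\cA$.

For the last statement, $y$ comes from $K_0(p\cA p\odot\Lone)$ for some $p=1_V$. The trace $\tau\otimes\Tr$ is continuous on the projective tensor product $pAp\,\widehat\otimes\,\Lone$, and both sides of the formula factor through the $K_0$-group of this Banach algebra. That algebra is the closure of $\bigcup_nM_n(pAp)$, so by continuity its $K_0$-group is $K_0(pAp)$. On $K_0(pAp)$ the formula is clear.
\end{proof}

\begin{theor}\label{t:principal}
Let $G$ and $H$ be admissible, minimal, principal groupoids, and let $\F$ be a field of characteristic zero. If $A_\F(G)$ and $A_\F(H)$ are Morita equivalent (respectively, isomorphic as rings), then $C^*(G)\otimes\JS$ and $C^*(H)\otimes\JS$ are strongly Morita equivalent (respectively, isomorphic). In particular, both problems have positive answers when $C^*(G)$ and $C^*(H)$ are $\JS$-stable.
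\end{theor}

\begin{proof}
As in the proof of Theorem~\ref{t:morita}, the Morita statement follows from the isomorphism statement for $G\times\mathcal R$ and $H\times\mathcal R$. By Lemma~\ref{l:linear} we may thus assume that we have an isomorphism $\phi:\cA\to\cB:=A_\C(H)$ of complex algebras. The $C^*$-algebras $A$ and $B:=C^*(H)$ are simple.

By Theorem~\ref{t:compare}, $\theta:=\gamma\phi\gamma^{-1}$ is an isomorphism $K_*(A)\to K_*(B)$. It satisfies $\theta\circ\gamma_0=\gamma_0\circ\phi_*$, and $\theta[e]=[\phi(e)]$ for idempotents $e\in\cA$. By Lemma~\ref{l:traces} there is an affine bijection $\widetilde T(B)\to\widetilde T(A)$, written $\tau\mapsto\tau^\phi$, with $\tau^\phi|_\cA=\tau\circ\phi$. If $x\in K_0(A)$, write $x=\gamma_0(y)$ using Lemma~\ref{l:L1}. Then Lemma~\ref{l:traces} gives
\begin{equation}\label{e:pairing}
\tau_*(\theta x)=(\tau|_\cB\otimes\Tr)_*(\phi_*y)=(\tau^\phi|_\cA\otimes\Tr)_*(y)=\tau^\phi_*(x).
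\end{equation}

Fix a nonzero projection $p=1_V$, and let $q$ be the range projection of $\phi(p)$. Both are full. So $K_*(pAp)=K_*(A)$ and $K_*(qBq)=K_*(B)$, and $\theta[p]=[q]$. The tracial state space $T(qBq)$ is identified with $\{\tau\in\widetilde T(B):\tau(q)=1\}$, and similarly for $T(pAp)$. Since $\tau^\phi(p)=\tau(q)$, the map $\tau\mapsto\tau^\phi$ is an affine bijection $T(qBq)\to T(pAp)$.

We check that this bijection is continuous. An element $b\in\cB$ has a local unit, which is a projection and so lies in the algebraic ideal of $B$ generated by $q$. Hence $b=\sum_ix_iqy_i$ is a finite sum, and $\tau(b)=\sum_i\tau(qy_ix_iq)$ is continuous in $\tau\in T(qBq)$. Thus $\tau\mapsto\tau^\phi(a)$ is continuous for $a$ in the dense subalgebra $p\cA p$ of $pAp$. By compactness, $\tau\mapsto\tau^\phi$ is a homeomorphism.

Together with \eqref{e:pairing}, this gives an isomorphism between the invariants of $pAp$ and $qBq$. Tensoring with $\JS$ does not change the invariant. By Theorems~\ref{t:groupoids}(1) and~\ref{t:classification}(2), there is an isomorphism $pAp\otimes\JS\to qBq\otimes\JS$ inducing $\theta$. By Brown's theorem on full corners \cite{Br}, there is an isomorphism $\Theta:A\otimes\JS\otimes\K\to B\otimes\JS\otimes\K$ inducing $\theta$ on $K_0$.

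The algebra $qBq\otimes\JS$ is purely infinite or has stable rank one \cite{Ror}. In either case, nonzero projections in $B\otimes\JS\otimes\K$ with the same $K_0$-class are equivalent. So $\Theta$ satisfies the hypothesis of Lemma~\ref{l:destab}, and $A\otimes\JS\cong B\otimes\JS$.
\end{proof}

\begin{corol}\label{c:cantor}
Let $\Gamma_1$ and $\Gamma_2$ be countable amenable groups acting freely and minimally on Cantor sets $Y_1$ and $Y_2$. Let $\F$ be a field of characteristic zero, and write $C_{\mathrm{lc}}(Y_i,\F)$ for the ring of locally constant functions. If
\[
C_{\mathrm{lc}}(Y_1,\F)\rtimes\Gamma_1\cong C_{\mathrm{lc}}(Y_2,\F)\rtimes\Gamma_2\quad\text{(as rings),}
\]
then $(C(Y_1)\rtimes_r\Gamma_1)\otimes\JS\cong(C(Y_2)\rtimes_r\Gamma_2)\otimes\JS$. If each $\Gamma_i$ is elementary amenable or has locally subexponential growth, then
\[
C(Y_1)\rtimes_r\Gamma_1\cong C(Y_2)\rtimes_r\Gamma_2 .
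\]
The same statements hold with Morita equivalence and strong Morita equivalence in place of isomorphism.
\end{corol}

\begin{proof}
The transformation groupoids are admissible, minimal, and principal, so Theorem~\ref{t:principal} applies. Under the additional hypothesis the crossed products are $\JS$-stable \cite{KN,KS}.
\end{proof}

\begin{remar}\label{r:counter}
For arbitrary groupoids both problems have negative answers. The following example may well be folklore. For $p=2,3$, let $\Gamma_p$ be the free product of $\bigoplus_\N\Z/p$ with $\Z$. The complex group algebra of $\bigoplus_\N\Z/p$ is the algebra of locally constant functions on the Cantor set for both values of $p$. So $\C[\Gamma_2]\cong\C[\Gamma_3]$.

The reduced $C^*$-algebra of $\Gamma_p$ has a unique tracial state \cite{PS}. The group $\Gamma_p$ has the Haagerup property and so satisfies the Baum--Connes conjecture \cite{HK}. By \cite{Lu}, the trace maps $K_0$ into $\Z[1/p]$, and the finite subgroups show that it maps onto this group. Neither of $\Z[1/2]$ and $\Z[1/3]$ is a scalar multiple of the other, so the two reduced $C^*$-algebras are not strongly Morita equivalent.

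These groups are neither amenable nor effective as groupoids. We do not know an amenable counterexample.
\end{remar}

\end{document}
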